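\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\noindent\textit{Proof}. }
\newcommand{\epr}{\hfill$\diamondsuit$\smallskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KX}{K\langle X\rangle}
\newcommand{\fm}[2]{\langle #1,#2\rangle}
\newcommand{\cc}{\mathfrak{c}}
\title{A limit variety of associative algebras satisfying the identities of the matrices of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an infinite field of characteristic $p>2$. We prove that the variety of unitary associative algebras generated by $M_2(K)$ does not have the Specht property, and we determine which of its subvarieties have it. This variety contains exactly one \textsl{limit} variety, that is, a variety without a finite basis of identities all of whose proper subvarieties are finitely based. We describe its identities explicitly. To our knowledge it is the first explicit limit variety of associative algebras. The proofs use the characteristic-free invariant theory of the orthogonal group. We also show that there are at least two limit varieties over $K$, and that the Specht property fails for the Jordan algebras $B_n$ of a symmetric bilinear form, $n\ge3$, and, when $p>3$, for the Lie algebra $sl_2(K)$.
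\end{abstract}

\section*{Introduction}
A variety of algebras has the \textsl{Specht property} if it and all its subvarieties can be defined by finitely many identities. Razmyslov \cite{razm} proved in 1973 that in characteristic 0 the varieties generated by $M_2(K)$ and by $sl_2(K)$ have this property. Kemer \cite{kemer} later proved it for every variety of associative algebras in characteristic 0. In positive characteristic there are counterexamples, due to Belov \cite{belov}, Grishin \cite{grishin} and Shchigolev \cite{shch}. Subsequent work has looked for the border between the two kinds of behaviour, for instance among nil algebras \cite{ak,kks}.

This border consists of the limit varieties. A T-ideal is a \textsl{limit} T-ideal if it is not finitely generated while every larger T-ideal is. By Zorn's lemma each of the counterexamples is contained in a limit T-ideal, but this argument does not identify one. The analogous problem for T-spaces has been solved: the central polynomials of the Grassmann algebra form a limit T-space \cite{bkks}, and infinitely many others were found in \cite{gks}. As far as we know, no limit T-ideal of a free associative algebra has been exhibited, and it has not been decided whether there is more than one over a given field.

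The Specht problem for $M_2(K)$ over an infinite field of odd characteristic seems to have remained open as well. The results nearest to it are positive. Koshlukov \cite{km2} found a finite basis of the identities of $M_2(K)$, and C\'odamo and Koshlukov \cite{ck} proved the Specht property for the graded identities of the pair $(M_2,sl_2)$. The usual counterexamples are built from algebras with the identity $[x_1,x_2,x_3]=0$ by nilpotent extensions, and we shall see that this construction cannot succeed inside the variety of $M_2(K)$.

In this paper we solve these problems for unitary algebras over every infinite field of odd characteristic. We define a T-ideal $I$ by a condition of linear algebra involving the $p$-dimensional simple module of $SL_2$. We prove that $I$ is not finitely generated, and that every T-ideal which contains the identities of $M_2(K)$ and is not contained in $I$ is finitely generated (Theorem~\ref{main}). Thus $I$ is a limit T-ideal. In particular the standard identity of degree four does not imply the Specht property, however large $p$ is. We do not treat characteristic 2, and the limit property is asserted only among varieties of unitary algebras.

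Our starting point is the method used by Koshlukov and Diniz \cite{kd} for the graded identities of the Jordan algebras $B_n$. One removes the scalar parts of the variables and reads what remains in the invariant theory of the orthogonal group, in the characteristic-free form of De Concini and Procesi \cite{dcp}. Several other ideas have known sources. Long cycles give infinite chains of ideals in characteristic 2 in the work of Vaughan-Lee \cite{vl}, and in that of Ganapathy \cite{gan}, which builds on an example of Draisma, Krasilnikov and Krone. The functional that detects our cycles is an instance of a modified trace \cite{gkp}. The splitting in Lemma~\ref{split} comes from the construction of the higher Verlinde categories \cite{beo,coul}. Proposition~\ref{triangular} uses the well-quasi-order method of Cohen \cite{cohen}, in the spirit of Krasilnikov \cite{kras}.

\section{Preliminaries}
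We fix an infinite field $K$ of characteristic $p>2$. Associative algebras are unitary, and $\KX$ is the free one on $x_1,x_2,\ldots$ Commutators are left normed. A polynomial is \textsl{proper} if it is a linear combination of products of commutators. Every T-ideal is generated by its multihomogeneous proper elements, see \cite[Section 4.3]{drensky}. We denote by $T$ the T-ideal of $M_2=M_2(K)$. It is finitely generated by \cite{km2}.

Put $W=sl_2(K)$, and for $u,v,w\in W$ set $\fm uv=\frac12\tr(uv)$ and $\delta(u,v,w)=\fm{[u,v]}w$. The form $\delta$ is alternating and nonzero. For $u,v,w,z\in W$ we have
\begin{gather}
uv=\fm uv+\tfrac12[u,v],\qquad [u,v,w]=4\fm vw u-4\fm uw v,\label{basic}\\
\delta(u,v,w)z=\delta(z,v,w)u+\delta(u,z,w)v+\delta(u,v,z)w,\label{cramer}\\
\delta(u,v,w)z=\fm zu[v,w]+\fm zv[w,u]+\fm zw[u,v],\label{dual}\\
8\fm zz[u,v]=[u,z,z,v]+[u,[v,z,z]]+[u,v,z,z].\label{absorb}
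\end{gather}
Here (\ref{basic}) follows from $uv+vu=2\fm uv$. Formulas (\ref{cramer}) and (\ref{dual}) are Cramer's rule for a basis and for its dual basis. Razmyslov's identity (\ref{absorb}) follows from (\ref{basic}) and from (\ref{dual}) with $w=z$.

Let $S=K[a_i,b_i,c_i\mid i\ge1]$, and let
\[
y_i=\begin{pmatrix}a_i&b_i\\c_i&-a_i\end{pmatrix}
\]
be the generic traceless matrices. Denote by $Y$ the associative algebra and by $L$ the Lie algebra they generate. Put $L'=[L,L]$, and let $B$ be the subalgebra of $Y$ generated by $L'$. The map $x_i\mapsto y_i$ sends the proper polynomials onto $B$. A proper polynomial is unchanged when scalars are added to its arguments, so it lies in $T$ exactly when its image in $B$ is zero.

The group $G=SL_2(K)$ acts on $M_2$ and $W$ by conjugation, and hence on $S$. Its image in $GL(W)$ is Zariski dense in the special orthogonal group. Put $C=S^G$.

\begin{theorem}[\cite{dcp}, Sections 4 and 5]\label{fft}
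{\rm(a)} The algebra $C$ is generated by the $\fm{y_i}{y_j}$ and the $\delta(y_i,y_j,y_l)$. Its elements of even degree are polynomials in the $\fm{y_i}{y_j}$.

{\rm(b)} For $n\ge3$ the annihilator of $(K^2)^{\otimes n}$ in the group algebra of the symmetric group $\mathfrak S_n$ is generated by the alternating sum on three symbols.
\end{theorem}

Let $D$ be the span of the elements $\delta(u,v,w)$ with $u,v,w\in L$.

\begin{lemma}\label{structure}
{\rm(a)} $Y=C\oplus CL$, and the $C$-module $CL$ is generated by the $y_i$ and the $[y_i,y_j]$.

{\rm(b)} $CL'=L'$.

{\rm(c)} $D$ is an ideal of $C$ generated in degrees at most $6$. Moreover $L'L'\subseteq DY$ and $D^2Y\subseteq B$.
\end{lemma}

\pr
Part (a) follows from (\ref{basic}) and Theorem~\ref{fft}. The generators of $C$ have the form $\fm z{z'}$ with $z,z'\in L$, so the linearization of (\ref{absorb}) gives (b). Hence $D=\fm{L'}L$ is an ideal, and the bound on degrees follows from (a). The inclusion $L'L'\subseteq DY$ follows from (\ref{basic}). Finally (\ref{dual}) and (b) give $DL\subseteq L'$. Therefore $D^2\subseteq\fm{L'}{L'}\subseteq B$ and $D^2Y=D^2+D^2L\subseteq B$.
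\epr

All $G$-modules below are rational. Let $V_i$ be the module of binary forms of degree $i$, so that $W\cong W^*\cong V_2$. Let $\St=V_{p-1}$ be the Steinberg module and put $E=\operatorname{End}_K(\St)$. Then $E^G=K\cdot\id$.

We use the following standard facts, see \cite[II.3 and II.E]{jantzen} and \cite[Section 3]{beo}. For $0\le i,j<p$ the simple module of highest weight $i+pj$ is $V_i\otimes V_j^{(1)}$, where the superscript denotes the Frobenius twist. If $V_i$ is simple then it is a tilting module. Tensor products of tilting modules are tilting, and extensions of one tilting module by another split. An indecomposable tilting module has nonzero invariants only if its highest weight is $2p^s-2$ for some $s\ge0$.

We call an injective $G$-map $U\to U'$ \textsl{St-split} if $\St\otimes U\to\St\otimes U'$ has a $G$-equivariant left inverse. Composites and tensor products of St-split maps are St-split. Since $\operatorname{Hom}_G(U,E)=\operatorname{Hom}_G(\St\otimes U,\St)$, every $G$-map $U\to E$ extends along an St-split map.

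\begin{lemma}\label{split}
Let $U'$ be finite dimensional with all weights at most $p^2-1$. Then every injective $G$-map $U\to U'$ is St-split.
\end{lemma}

\pr
For $j<p$ the simple module $\St\otimes V_j^{(1)}$ has the dimension and the highest weight of $V_{p-1+pj}$. So the two are isomorphic and tilting. Hence $\St\otimes V_i\otimes V_j^{(1)}$ is tilting for $i,j<p$. Induction on the length shows that $\St\otimes U$ and $\St\otimes(U'/U)$ are tilting, and so their extension splits.
\epr

We say that a vector $v\in U^G$ is \textsl{invisible} if every $G$-map $U\to E$ annihilates it. The invisible vectors form a subspace, and $G$-maps send invisible vectors to invisible ones. An St-split map sends a visible vector to a visible one.

Let $f\in Y$ be multihomogeneous of degree $n$. Its complete linearization $\tilde f$ is an invariant vector of $(W^*)^{\otimes n}\otimes M_2$. We call $f$ \textsl{null} if $\tilde f$ is invisible. A multihomogeneous proper polynomial is called null if its image in $B$ is null. For a given polynomial this is a finite problem of linear algebra. We define
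\[
I=\mbox{the T-ideal generated by all null proper polynomials}.
\]
Clearly $T\subseteq I$.

\begin{lemma}\label{subst}
If $f\in Y$ is null and $u_i\in L$, then all multihomogeneous components of $f(u_1,u_2,\ldots)$ are null.
\end{lemma}

\pr
The complete linearization of such a component is a multilinear component of $f(u_1',u_2',\ldots)$ for some $u_i'\in L$. Write the $u_i'$ as sums of Lie monomials and expand. A term using the same Lie monomial twice is not multilinear. Thus we obtain a linear combination of elements $\tilde f(w_1,\ldots,w_n)$, where the $w_i$ are multilinear Lie monomials in disjoint sets of variables. Each of these elements is the image of $\tilde f$ under a $G$-map.
\epr

\section{The null polynomials}
In this section we prove that $I$ is not finitely generated. We put $m=3(p-1)$.

\begin{lemma}\label{visible}
{\rm(a)} The module $(W^*)^{\otimes m}$ has no nonzero invisible vectors.

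{\rm(b)} Let $S_\alpha$ be a multihomogeneous component of $S$ of degree $n$, and let $\bar S_\alpha$ be its image in $S/(a_i^p,b_i^p,c_i^p\mid i\ge1)$. Complete linearization induces an St-split map $\bar S_\alpha\to(W^*)^{\otimes n}$.
\end{lemma}

\pr
(a) The module is tilting and its weights are at most $6(p-1)<2p^2-2$. So its indecomposable summands with nonzero invariants have highest weight $0$ or $2p-2$. By Lemma~\ref{split} a nonzero invariant of such a summand is visible. Projecting onto the summands gives the assertion.

(b) By taking tensor products we reduce to a single matrix variable. Let $\bar S^j$ be the component of degree $j$ of $K[a,b,c]/(a^p,b^p,c^p)$. Its weights are at most $2p-2$. For $j\ge1$ the differential $\bar S^j\to\bar S^{j-1}\otimes W^*$ is an injective $G$-map. Its target has weights at most $2p\le p^2-1$, so it is St-split. Complete linearization is the iteration of these maps.
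\epr

For a polynomial homogeneous of degree $m$ in $y_i$, denote by $\eta_i$ its coefficient at $(a_ib_ic_i)^{p-1}$. The operator $\eta_i$ commutes with $G$, since $\bar S^m$ is one dimensional. For an invariant $g(y_1,\ldots,y_N)$ of multidegree $(m,\ldots,m)$ we define
\[
\varphi_N(g)=\mbox{the coefficient of }\ a_N^m\prod_{i<N}(a_ib_ic_i)^{p-1}\ \mbox{ in }g.
\]
The next lemma shows that the last variable plays no special role. Let $\rho$ be the action of $sl_2$ on the binary forms of degree $p-1$, and set
\[
z_N=\tr\bigl(\rho(y_1)^m\rho(y_2)^m\cdots\rho(y_N)^m\bigr)\in C.
\]

\begin{lemma}\label{phi}
Let $g\in C$ have multidegree $(m,\ldots,m)$ in $y_1,\ldots,y_N$. For every $j\le N$,
\begin{equation}\label{anyj}
\Bigl(\prod_{i\ne j}\eta_i\Bigr)g=\varphi_N(g)\fm{y_j}{y_j}^{m/2}.
\end{equation}
The complete linearization of $g$ is zero. Furthermore $\varphi_N(z_N)\ne0$, while $\varphi_N\bigl(\prod_i\fm{y_i}{y_i}^{m/2}\bigr)=0$ for $N\ge2$.
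\end{lemma}

\pr
We first work over $\mathbb Q$. Let $\gamma$ be the Gaussian mean for the form $\fm yy=a^2+bc$. That is, we apply $\exp(\frac12\partial_a^2+2\partial_b\partial_c)$ and evaluate at zero. This functional is $SL_2$-invariant,
\[
\gamma(a^{2i}b^jc^j)=(2i-1)!!\,2^jj!,
\]
and $\gamma$ vanishes on the other monomials. In degree $m$ the only one of these values prime to $p$ occurs for $2i=j=p-1$. Thus in degree $m$ the reduction of $\gamma$ modulo $p$ is a nonzero multiple of $\eta$. Also the number
\[
e=\gamma(\fm yy^{m/2})=3\cdot5\cdots(3p-2)
\]
is divisible by $p$ and not by $p^2$. In particular $\eta(\fm yy^{m/2})=0$ in $K$, which gives the last assertion.

Write $\gamma_i$ for $\gamma$ applied to $y_i$. By Theorem~\ref{fft} we may assume that $g$ is the reduction of an invariant $\hat g$ with coefficients in $\mathbb Z_{(p)}$. Then $(\prod_{i\ne j}\gamma_i)\hat g$ is an invariant of $y_j$ alone, so it equals $\lambda\fm{y_j}{y_j}^{m/2}$ with $\lambda\in\mathbb Z_{(p)}$. The number $\lambda=\gamma_1\cdots\gamma_N(\hat g)/e$ does not depend on $j$. Reduction modulo $p$ gives (\ref{anyj}).

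It follows that $\eta_1\cdots\eta_N(g)=0$. So every monomial of $g$ has an exponent at least $p$, and the complete linearization of $g$ vanishes.

Over $\mathbb Q$ we have $\tr\rho(y)^m=\sigma\fm yy^{m/2}$, where
\[
\sigma=\sum_{i=0}^{p-1}(p-1-2i)^m\equiv-1\pmod p.
\]
By Schur's lemma $\gamma(\rho(y)^m)$ is a scalar matrix. Taking traces, the scalar is $\sigma e/p$, a unit of $\mathbb Z_{(p)}$. For $z_N$ we therefore get $\lambda=\sigma(\sigma e/p)^{N-1}$, which is again a unit.
\epr

\begin{lemma}\label{fN}
For $N\ge2$ there is a multihomogeneous proper polynomial $f_N$ whose image in $B$ is
\[
F_N=z_N+\prod_{i=1}^N\fm{y_i}{y_i}^{m/2}.
\]
It can be chosen as a linear combination of elements $uv+vu$, where $u$ and $v$ are commutators of odd length at least $3$. The polynomial $f_N$ is null, and $\varphi_N(F_N)\ne0$.
\end{lemma}

\pr
Write $F_N$ as a polynomial in the $\fm{y_i}{y_j}$. The sum of its coefficients is its value when all $y_i$ equal $\operatorname{diag}(1,-1)$, and this value is $-1+1=0$. Two monomials of the same multidegree are connected by exchanges of variables between two factors. By (\ref{basic}) each exchange alters a monomial by a multiple of some $\fm{[y_i,y_j]}{[y_k,y_l]}$. By Lemma~\ref{structure}(b), $F_N$ is therefore a linear combination of elements $\fm w{[y_k,y_l]}$, where $w$ is a commutator of length $mN-2$. Write $w=[u,y_i]$ and use $\fm{[u,y_i]}{[y_k,y_l]}=-\fm u{[y_k,y_l,y_i]}$. This gives the required form. The last statement follows from Lemma~\ref{phi}.
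\epr

Let $Y_N$ be the algebra generated by $y_1,\ldots,y_N$. For $w\in Y_N$ let $\tau_N(w)$ be the value of $\varphi_N$ on the component of $\tr w$ of multidegree $(m,\ldots,m)$. Since $\tau_N(ww')=\tau_N(w'w)$, we can form the algebra
\[
A_N=Y_N/\{w\mid\tau_N(wY_N)=0\}.
\]
It satisfies the identities of $M_2$. It is finite dimensional, because all homogeneous elements of degree greater than $mN$ vanish in it. The polynomial $f_N$ is not an identity of $A_N$, since $\tau_N(F_N)=2\varphi_N(F_N)\ne0$.

\begin{proposition}\label{holds}
A null proper polynomial of degree $n$ is an identity of $A_N$ whenever $N>2n$.
\end{proposition}

\pr
Let $f$ be such a polynomial. In evaluating it on $Y_N$ we may discard the scalar parts of the arguments. By Lemma~\ref{structure}(a) the value is then a combination, with coefficients in $C\cap Y_N$, of partial linearizations of $f$ evaluated on elements $y_i$ and $[y_i,y_l]$. Each of these evaluations is null by Lemma~\ref{subst}, and involves at most $2n$ variables. So it suffices to show that $\tau_N(hw)=0$ when $w$ is a monomial and $h\in Y_N$ is null and does not involve some $y_j$, $j\le N$.

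We may assume that $hw$ has multidegree $(m,\ldots,m)$. Let $h\in S_\alpha\otimes M_2$. Replace the $m$ occurrences of $y_j$ in $w$ by distinct new variables, obtaining $w'$. Consider the $G$-map
\[
\psi\colon S_\alpha\otimes M_2\to(W^*)^{\otimes m},\qquad
\psi(z)=\Bigl(\prod_{i\ne j}\eta_i\Bigr)\tr(zw').
\]
It factors through $\bar S_\alpha\otimes M_2$. Let $\kappa\colon(W^*)^{\otimes m}\to E$ be any $G$-map. By Lemma~\ref{visible}(b), $\kappa\psi$ is complete linearization followed by a $G$-map into $E$. Hence $\kappa\psi(h)=0$. Thus $\psi(h)$ is invisible, and it is zero by Lemma~\ref{visible}(a). Setting the new variables equal to $y_j$ and using (\ref{anyj}), we get $\tau_N(hw)=0$.
\epr

\begin{theorem}\label{infinite}
The T-ideal $I$ is not finitely generated. Put $N_s=(2m+1)^s$ for $s\ge1$. Then none of the polynomials $f_{N_s}$ follows from the others together with the identities of $M_2(K)$.
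\end{theorem}

\pr
By Proposition~\ref{holds} every finite subset of $I$ holds in $A_N$ for large $N$, whereas $f_N\in I$ does not. This proves the first statement. The algebra $A_{N_s}$ satisfies $f_{N_t}$ for $t<s$ by Proposition~\ref{holds}. It satisfies $f_{N_t}$ for $t>s$ because this polynomial is proper of degree greater than $mN_s$. It does not satisfy $f_{N_s}$.
\epr

Let $B_n$ denote the Jordan algebra of a nondegenerate symmetric bilinear form on a space of dimension $n$.

\begin{corollary}\label{others}
Each of the following algebras generates a variety which has continuum many subvarieties, and hence fails the Specht property: the associative algebra $M_2(K)$; the Jordan algebra $B_n$ for $3\le n\le\infty$; the Lie algebra $sl_2(K)$ for $p>3$.
\end{corollary}

\pr
In each case we give an infinite independent system. For $M_2$ this is Theorem~\ref{infinite}.

With $u\circ v=(uv+vu)/2$ we have $[u,v,w]=4u\circ(v\circ w)-4v\circ(u\circ w)$. Hence $f_N$ is a Jordan polynomial by Lemma~\ref{fN}. The algebras $(A_N,\circ)$ lie in the variety of $(M_2,\circ)$, which is an algebra $B_3$. All algebras $B_3$ have the same identities, as one sees by extending scalars, and $B_n$ contains one of them. So the same system works.

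By the invariance of the form, the part of $F_N(y_1+y_{N+1},y_2,\ldots,y_N)$ linear in $y_{N+1}$ equals $\fm{g_N}{y_{N+1}}$ for some $g_N\in L'$ of degree $mN-1$. The complete linearization of $g_N$ is zero, so $g_N$ is null. Also $\fm{g_N}{y_1}=mF_N$, so $g_N$ is not an identity of $A_N$ when $p>3$. The commutator algebras of the $A_N$ satisfy the identities of $sl_2(K)$. The proof of Theorem~\ref{infinite} now shows that the $g_{N_s}$ are independent.
\epr

\section{The finitely based subvarieties}
We now show that one proper identity which is not null is enough to restore the finite basis property. We first treat the identities lying in a high power of the commutator ideal, and then the quotient by that power.

Put $k=p-2$, and let
\[
P=\{\xi(\id)\mid\xi\in\operatorname{Hom}_G(E,S)\}.
\]
This is an ideal of $C$, stable under linear substitutions of the $y_i$.

\begin{lemma}\label{symmetric}
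Let $g\in C$ be multihomogeneous. If $g$ is multilinear and symmetric in some $k$ variables, or has degree at least $k$ in some variable, then $g\in P$.
\end{lemma}

\pr
Regard $\St\otimes\St$ as the space of forms of bidegree $(p-1,p-1)$ in two vectors of $K^2$. The skew-symmetric forms are a direct summand. Division by the determinant of the two vectors identifies them with the symmetric forms of bidegree $(k,k)$. By the theorem on symmetric polynomials, the latter make up the $k$-th symmetric power of the space of symmetric bilinear forms. That space is isomorphic to $W^*$. As $k<p$, it follows that the module $U$ of symmetric tensors in $(W^*)^{\otimes k}$ is a direct summand of $\St\otimes\St$.

In the first case $g\in U\otimes S'\subseteq\St\otimes\St\otimes S'$, where $S'$ is the ring of the other variables. For $\beta\in E$ let $\xi(\beta)$ be the projection of $(\beta\otimes1\otimes1)g$ to $U\otimes S'$. Then $\xi$ is a $G$-map and $\xi(\id)=g$.

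In the second case we may take $g$ to be a product of the generators of $C$. Replace $k$ occurrences of the variable by new variables and average over their permutations. The result lies in $P$ by the first case, and it specializes to $g$.
\epr

For a T-ideal $J\supseteq T$ let $B(J)\subseteq B$ be the image of its proper elements. A proper polynomial lies in $J$ exactly when its image lies in $B(J)$. The space $B(J)$ is a multihomogeneous ideal of $B$. It is stable under commutation with the $y_i$ and under substitutions of elements of $L$ for the $y_i$.

\begin{lemma}\label{contains}
Suppose that a T-ideal $J\supseteq T$ contains a multihomogeneous proper polynomial which is not null. Then $PD^nY\subseteq B(J)$ for some $n$.
\end{lemma}

\pr
The space $H=YB(J)$ is a two-sided ideal of $Y$, stable under substitutions from $L$. By Lemma~\ref{structure}(c) we have $D^2H\subseteq B(J)$. So it suffices to prove that $PD^l\subseteq H$ for some $l$.

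After linearizing we have a visible multilinear $f\in H$. Write $f=f'+f''$ with $f'$ scalar and $f''$ traceless, and let $u,v,w$ be new generic traceless matrices. The ideal $H$ contains $[f,u]=[f'',u]$, and so it contains $\delta(f'',u,v)$. Since
\[
f[u,v]+[u,v]f=2f'[u,v]+2\delta(f'',u,v),
\]
it also contains $f'[u,v]$ and $f'\delta(u,v,w)$. The injections $W\to(W^*)^{\otimes2}$ and $K\to(W^*)^{\otimes3}$ given by $\delta$ are St-split by Lemma~\ref{split}. At least one of $f'$, $f''$ is visible. Hence $H$ contains a visible multilinear invariant $c(y_1,\ldots,y_l)$. Choose a $G$-map $\theta\colon(W^*)^{\otimes l}\to E$ with $\theta(c)=\id$.

Let $g=\xi(\id)\in P$. The map $\xi\theta$ corresponds to an invariant tensor $\Theta\in S\otimes W^{\otimes l}$, and the linear form $c$ takes the value $g$ on $\Theta$. Choose $u_i,v_i,w_i\in L$, and apply (\ref{cramer}) in each tensor factor. We obtain
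\[
\prod_{i=1}^l\delta(u_i,v_i,w_i)\cdot\Theta=\sum g_{t_1\ldots t_l}\,t_1\otimes\cdots\otimes t_l,
\qquad t_i\in\{u_i,v_i,w_i\}.
\]
The coefficients are contractions of $\Theta$ with elements of $L$, so they belong to $C$. Now apply $c$. Since $c(t_1,\ldots,t_l)\in H$, we get $gD^l\subseteq H$.
\epr

\begin{lemma}\label{groupalgebra}
The unit of $K\mathfrak S_{k^2}$ lies in the two-sided ideal generated by the symmetrizing sum on $k$ symbols and, if $k>1$, the alternating sum on three symbols.
\end{lemma}

\pr
The case $k=1$ is trivial. Let $k\ge3$, and denote the ideal by $\mathcal J$. Put $\pi=(1-\tau_1)\cdots(1-\tau_k)$ for disjoint transpositions $\tau_i$. Let $s$ be the symmetrizing sum on a set containing one symbol from each $\tau_i$.

On $K^2\otimes K^2$ we have $(1-\tau)(\beta\otimes1)(1-\tau)=\tr(\beta)(1-\tau)$ for every $\beta\in M_2$. The trace of $s$ on $(K^2)^{\otimes k}$ is $k!(k+1)=(p-1)!$. Therefore $\pi s\pi$ acts as $(p-1)!\,\pi$ on the tensor power of $K^2$. By Theorem~\ref{fft}(b) we get $\pi\in\mathcal J$.

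Split the symbols into $k$ blocks of size $k$, with symmetrizing sums $s_1,\ldots,s_k$. Then $1\equiv\prod_i(1-s_i/k!)$ modulo $\mathcal J$. The $i$-th factor has coefficient sum zero. So it is a combination of elements $\sigma(1-\tau)$, with $\sigma$ a permutation and $\tau$ a transposition of the $i$-th block. Hence the product lies in $\mathcal J$.
\epr

\begin{proposition}\label{deep}
Let $J$ be as in Lemma~\ref{contains}. There are an integer $n$ and a finitely generated T-ideal $J_0$, with $T\subseteq J_0\subseteq J$, such that $B(J)\cap D^nY\subseteq B(J_0)$.
\end{proposition}

\pr
Let $J_1$ be generated by $T$ and one proper polynomial of $J$ which is not null. By Lemma~\ref{contains} there is $n$ such that $PM\subseteq B(J_1)$, where $M=D^nY$. Put $r=6n+2$. By Lemma~\ref{structure}, $M$ is spanned by multihomogeneous products
\begin{equation}\label{products}
gw,\qquad g\in C,\quad w\in M,\quad\deg w\le r.
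\end{equation}

Put $d=r(r+k)+(r+1)k^2$ and $\delta_i=\delta(y_{d+3i-2},y_{d+3i-1},y_{d+3i})$. Let $U$ be the finite dimensional space of elements of $S\otimes M_2$ which have degree at most $d$ and involve only $y_1,\ldots,y_d$. Set
\[
U_j=\{u\in U\mid\delta_1\cdots\delta_ju\in B(J)\}.
\]
Since $D^2\subseteq B$ we have $U_j\subseteq U_{j+2}$, with equality for large $j$. Hence there is a finitely generated $J_0$, with $J_1\subseteq J_0\subseteq J$, such that $B(J_0)$ contains all the spaces $\delta_1\cdots\delta_jU_j$.

Let $h\in B(J)\cap M$ be multihomogeneous. We show that $h\in B(J_0)$. Suppose first that some variable has degree at least $r+k$ in $h$, or that more than $r$ variables have degree at least $k$. Then (\ref{products}) and Lemma~\ref{symmetric} give $h\in PM$. Otherwise we linearize the variables of degree less than $k$, which yields an equivalent element because $k<p$. So we may assume that the variables in which $h$ is not linear have total degree at most $r(r+k)$.

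Suppose that $h$ is alternating in each of $j\ge0$ disjoint triples of linear variables. We use induction on the number of the remaining linear variables. If this number is less than $(r+1)k^2$, then after renaming the variables $h=\delta_1\cdots\delta_ju$ with $u\in U$, because $\dim W=3$. Then $u\in U_j$ and $h\in B(J_0)$.

Otherwise choose $r+1$ disjoint sets, each consisting of $k^2$ of the remaining linear variables. Apply Lemma~\ref{groupalgebra} to each set and multiply the resulting expressions for 1. This writes $h$ as a linear combination of elements
\[
\sigma\varepsilon\tau h\qquad\mbox{and}\qquad\sigma s_1\cdots s_{r+1}\tau h.
\]
Here $\sigma$ and $\tau$ permute the chosen variables, $\varepsilon$ alternates three of them, and the $s_i$ symmetrize disjoint sets of $k$ of them. The element $\varepsilon\tau h\in B(J)\cap M$ has one more alternating triple, so it lies in $B(J_0)$ by induction. For the elements of the second kind, write $\tau h$ as a sum of products (\ref{products}) of its own multidegree. In each product, $w$ involves no variable of some $s_i$. Then $s_i(gw)=(s_ig)w\in PM$ by Lemma~\ref{symmetric}. Since the $s_i$ commute, the proof is complete.
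\epr

Put $R=\KX/T$, and let $\cc$ be its commutator ideal. We identify $L'$ with the span of the commutators in $R$, so that $\cc^j=R(L')^j$.

\begin{lemma}\label{twoslots}
If $w\in\cc^2$ and $x$ is a variable, then $[w,x,x]\in\cc^3$.
\end{lemma}

\pr
It suffices to take $w=uv$ with $u,v\in L'$, and we may compute in $Y$. By (\ref{basic}),
\[
[uv,x,x]=2\fm vx[u,x]-2\fm ux[v,x].
\]
For $v=[y,z]$ the same formula gives $[[x,y],[x,z]]=-4\fm vx x$. Hence $\fm vx[u,x]=-\frac14[u,[[x,y],[x,z]]]\in\cc^3$. The other term is treated in the same way.
\epr

Recall that a quasi-order is a \textsl{well-quasi-order} if in every infinite sequence some term is dominated by a later one. Finite products of well-quasi-orders are well-quasi-orders. By Higman's lemma \cite{higman}, so is the set of finite words over a well-quasi-ordered alphabet, where a word is dominated by another if it is dominated letter by letter by a subsequence of it. By Maclagan's theorem \cite{maclagan}, the upward closed subsets of $\mathbb N^l$ are well-quasi-ordered by reverse inclusion.

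\begin{proposition}\label{triangular}
For every $n$ the algebra $R/\cc^n$ satisfies the ascending chain condition on T-ideals.
\end{proposition}

\pr
It suffices to consider T-ideals between $\cc^{j+1}$ and $\cc^j$. For $j=0$ there are only two, so let $j\ge1$. Let $F$ be the free module over $K[t_{il}\mid i\ge1,\ 0\le l\le j]$ with basis the tuples $(i_1,\ldots,i_{2j})$ of positive integers. We map $F$ linearly onto $\cc^j/\cc^{j+1}$ by
\[
\prod_{i,l}t_{il}^{e_{il}}\cdot(i_1,\ldots,i_{2j})\mapsto
w_0[x_{i_1},x_{i_2}]w_1\cdots[x_{i_{2j-1}},x_{i_{2j}}]w_j,
\]
where $w_l=\prod_ix_i^{e_{il}}$. We well-order the monomials of $F$ by comparing first the tuples lexicographically, and then the exponents of the largest variable $t_{il}$ at which they differ. The variables are ordered lexicographically by $(i,l)$. Let $H\subseteq F$ be the inverse image of a T-ideal, and let $\Lambda(H)$ be the set of leading monomials of its nonzero elements. We split the argument into three claims.

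\medskip
\textit{Claim} 1. The set $\Lambda(H)$ is closed under multiplication by each $t_{il}^{pj}$.

The space $H$ is stable under $t_{i0}$, which is left multiplication by $x_i$. By Lemma~\ref{twoslots} it contains $(t_{il}-t_{i,l-2})^2F$ for $l\ge2$. Now fix $i$ and substitute $x_a\mapsto x_a+\lambda[x_a,x_i]$ for all $a$. Modulo $\cc^2$ this sends $[x_a,x_b]$ to $[x_a,x_b]+\lambda[x_a,x_b,x_i]$. So it lifts to multiplication by $\prod_{l=1}^j(1+\lambda(t_{il}-t_{i,l-1}))$ on $F$. As $K$ is infinite, $H$ is stable under $\prod_l(t_{il}-t_{i,l-1})$. The $p$-th power of this product is congruent to $\pm(t_{i1}-t_{i0})^{pj}$ modulo the elements $(t_{il}-t_{i,l-2})^2$. Thus $H$ is stable under
\[
t_{i0}^{pj},\qquad(t_{i1}-t_{i0})^{pj},\qquad(t_{il}-t_{i,l-2})^{pj}\quad(l\ge2),
\]
and the claim follows.

\medskip
\textit{Claim} 2. Let $\mu\in\Lambda(H)$, and let $\pi$ be a strictly increasing map of the positive integers. Let $\Sigma_i$ be disjoint sets of indices outside the image of $\pi$, with all elements of $\Sigma_i$ less than $\pi(i)$. Assume that $\Sigma_i$ is empty whenever $i$ occurs in the tuple of $\mu$. Apply $\pi$ to this tuple, and replace each $t_{il}$ in $\mu$ by $t_{\pi(i)l}\prod_{a\in\Sigma_i}t_{al}$. Then the resulting monomial lies in $\Lambda(H)$.

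Indeed, substitute $x_i\mapsto x_{\pi(i)}\prod_{a\in\Sigma_i}x_a$, and lift this substitution to $F$ by expanding the commutators with the Leibniz rule. A monomial with tuple $\mathbf i$ goes to a combination of monomials whose tuples are entrywise at most $\pi(\mathbf i)$. The monomials with the same tuple as $\mu$ are transformed by the stated rule, and this rule strictly preserves their order. So the image of $\mu$ is the new leading monomial.

\medskip
\textit{Claim} 3. Every infinite sequence of monomials contains a term $\mu$ and a later term $\mu'$ which is obtained from $\mu$ by the operations in Claims 1 and 2.

Encode $\mu$ by the word $u_1\ldots u_q$, where $q$ is the largest index occurring in $\mu$. The letter $u_i$ consists of the set of places occupied by $i$ in the tuple, and of the vector $(e_{i0},\ldots,e_{ij})$. Write $u\le u'$ if the sets are equal and the vector of $u'$ minus that of $u$ lies in $pj\,\mathbb N^{j+1}$. This alphabet is a finite disjoint union of copies of $\mathbb N^{j+1}$. For $0\le i\le q$ let $Z_i$ be the upward closure of $\{u_{i+1},\ldots,u_q\}$.

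Apply the theorems of Higman and Maclagan to the words $(u_1,Z_1)\ldots(u_q,Z_q)$, each taken together with its set $Z_0$. We find $\mu$, a later $\mu'$, and a strictly increasing $\pi$ with $\pi(0)=0$, such that
\[
u_i\le u'_{\pi(i)}\quad(1\le i\le q),\qquad Z'_{\pi(i)}\subseteq Z_i\quad(0\le i\le q).
\]
Since $Z_q$ is empty, $\pi(q)$ is the last position of the second word. Extend $\pi$ increasingly beyond $q$. It takes the tuple of $\mu$ to that of $\mu'$. If $\pi(i)<a<\pi(i+1)$ with $i<q$, then $u'_a\in Z_i$, so $u'_a\ge u_b$ for some $b>i$. Choose one such $b$ and put $a$ in $\Sigma_b$. The index $a$ is not in the tuple of $\mu'$, so $b$ is not in that of $\mu$. Claim 2 followed by Claim 1 now produces $\mu'$.

\medskip
For a strictly ascending chain $H_1\subset H_2\subset\cdots$ we could choose monomials $\mu_s\in\Lambda(H_{s+1})\setminus\Lambda(H_s)$. This contradicts the three claims.
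\epr

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $K$ be an infinite field of characteristic $p>2$. The T-ideal $I$ is not finitely generated, and every T-ideal which contains the identities of $M_2(K)$ and is not contained in $I$ is finitely generated.

Consequently $I$ defines a limit variety $\mathcal L$, and $\mathcal L$ is the only limit subvariety of the variety generated by $M_2(K)$. A subvariety of the latter has the Specht property if and only if it does not contain $\mathcal L$.
\end{theorem}

\pr
The first assertion is part of Theorem~\ref{infinite}. Let $J\supseteq T$ with $J\not\subseteq I$. Some multihomogeneous proper element of $J$ is not null. Take $n$ and $J_0$ as in Proposition~\ref{deep}, and let $Q$ be the inverse image of $\cc^{2n}$ in $\KX$.

By Lemma~\ref{structure}(c) the image of $Q$ in $Y$ lies in $Y(L')^{2n}\subseteq D^nY$. Hence $B(J\cap Q)\subseteq B(J_0)$, and therefore $J\cap Q\subseteq J_0$. By Proposition~\ref{triangular} there is a finitely generated T-ideal $J_2\subseteq J$ with $J\subseteq J_2+Q$. Then $J=J_2+(J\cap Q)=J_2+J_0$ is finitely generated.

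Thus $I$ is the largest T-ideal containing $T$ which is not finitely generated. The remaining assertions follow.
\epr

The identities of $\mathcal L$ can be recognized in two ways.

\begin{corollary}\label{describe}
A multihomogeneous proper polynomial lies in $I$ if and only if it is null. An arbitrary polynomial lies in $I$ if and only if it is an identity of $A_N$ for all sufficiently large $N$.
\end{corollary}

\pr
If $I$ contained a multihomogeneous proper polynomial which is not null, the preceding proof would show that $I$ is finitely generated. The polynomials which hold in almost all $A_N$ form a T-ideal $I'$, and $I'\supseteq I$ by Proposition~\ref{holds}. No finite subset of $I'$ implies all the $f_N$. So $I'$ is not finitely generated, and $I'=I$.
\epr

\section{A second limit variety}
Let $T^{(3)}$ be the T-ideal generated by $[x_1,x_2,x_3]$. We compare $\mathcal L$ with the varieties in which $T^{(3)}$ is nilpotent.

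\begin{lemma}\label{disjoint}
A T-ideal which contains $T$ and a power of $T^{(3)}$ is finitely generated.
\end{lemma}

\pr
For $u,v,w\in L'$ we have $uvw=\fm uvw+\frac12[u,v]w$. By Lemma~\ref{structure}(b) the first summand is a combination of commutators of length at least 6. Hence $\cc^3$ lies in the image of $T^{(3)}$. Now apply Proposition~\ref{triangular}, noting that $T$ and each power of $\cc$ are finitely generated T-ideals.
\epr

The next statement is a version of the examples of Belov \cite{belov} and Shchigolev \cite{shch}. We include a proof because we need it for unitary algebras.

\begin{proposition}\label{classical}
Some T-ideal containing $(T^{(3)})^{2p+1}$ is not finitely generated.
\end{proposition}

\pr
Let $H$ be the space of differential forms of even degree over $K[t_1,\ldots,t_{2N}]/(t_1^p,\ldots,t_{2N}^p)$, with the associative Fedosov product $a*b=ab+da\,db$. Closed forms are central in $H$, and $[a,b]=2\,da\,db$. Thus $H$ satisfies $T^{(3)}$. Powers in $H$ coincide with ordinary powers, so $a^p\in K$ for all $a\in H$. Let $\int$ denote the coefficient of $\prod_it_i^{p-1}dt_i$. It vanishes on exact forms.

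The polynomial
\[
q_j=\prod_{i=1}^jx_{2i-1}^{p-1}x_{2i}^{p-1}[x_{2i-1},x_{2i}]
\]
takes the central value $2^j\prod_{i=1}^{2j}h_i^{p-1}dh_i$ on $h_1,\ldots,h_{2j}\in H$. The closed form $h^{p-1}dh$ is additive in $h$ modulo exact forms, as one sees by differentiating the integral polynomial $((a+b)^p-a^p-b^p)/p$. It vanishes when $h$ is a monomial involving a differential. So in computing $\int q_j$ we may assume that all the $h_i$ are 0-forms. Therefore $\int q_j=0$ identically for $j<N$, while $\int q_N(t_1,\ldots,t_{2N})\ne0$.

Let $A$ be the algebra of upper triangular matrices $(h_{il})$ of order $2p+1$ over $H$ such that $h_{i+2,l+2}=h_{il}$ and $h_{11}\in K$. It satisfies $(T^{(3)})^{2p+1}$. Let $g$ and $g'$ be commutators of length three in six new variables, and put
\[
w_j=g\,q_j\,g'(gg')^{p-1}.
\]
On $A$ the values of $g$ and $g'$ are strictly upper triangular. Hence a value of $w_j$ has only one possibly nonzero entry, in the upper right corner. This entry is the scalar $(g_{12}*g'_{23})^p$ times the value of $q_j$ on the $(2,2)$-entries. Multiplication by elements of $A$ acts on the corner by scalars. So the integral of the corner entry vanishes on the ideal generated by the values of $w_1,\ldots,w_{N-1}$.

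Now let $u=\sum_ie_{i,i+1}$ and $e=\sum_ie_{2i,2i}$, where the $e_{il}$ are the matrix units. We may evaluate both $g$ and $g'$ at $[u,e,e]=u$, and $x_i$ at $t_ie$. The corner entry of $w_N$ then has nonzero integral. Thus $w_N$ does not follow from $w_1,\ldots,w_{N-1}$ and $(T^{(3)})^{2p+1}$. The T-ideal generated by this power and all the $w_j$ is as required.
\epr

\begin{corollary}
Over every infinite field of odd characteristic there are at least two limit varieties of unitary associative algebras.
\end{corollary}

\pr
By Zorn's lemma the T-ideal of Proposition~\ref{classical} is contained in a limit T-ideal. By Lemma~\ref{disjoint} the latter does not contain $T$, so it differs from $I$.
\epr

\begin{thebibliography}{99}
\bibitem{ak} E. Aladova, A. Krasilnikov, Polynomial identities in nil-algebras, Trans. Amer. Math. Soc. 361 (2009), 5629--5646.
\bibitem{belov} A. Ya. Belov, Counterexamples to the Specht problem, Sb. Math. 191 (2000), 329--340.
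\bibitem{beo} D. Benson, P. Etingof, V. Ostrik, New incompressible symmetric tensor categories in positive characteristic, Duke Math. J. 172 (2023), 105--200.
\bibitem{bkks} A. Brand\~ao, P. Koshlukov, A. Krasilnikov, \'E. A. da Silva, The central polynomials for the Grassmann algebra, Israel J. Math. 179 (2010), 127--144.
\bibitem{ck} R. C\'odamo, P. Koshlukov, Specht property for the graded identities of the pair $(M_2(D),sl_2(D))$, arXiv:2402.13982.
\bibitem{cohen} D. E. Cohen, On the laws of a metabelian variety, J. Algebra 5 (1967), 267--273.
\bibitem{coul} K. Coulembier, Monoidal abelian envelopes, Compos. Math. 157 (2021), 1584--1609.
\bibitem{dcp} C. De Concini, C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976), 330--354.
\bibitem{drensky} V. Drensky, Free Algebras and PI-Algebras, Springer, Singapore, 2000.
\bibitem{gan} K. Ganapathy, Non-noetherian GL-algebras in characteristic two, arXiv:2408.04630.
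\bibitem{gkp} N. Geer, J. Kujawa, B. Patureau-Mirand, Generalized trace and modified dimension functions on ribbon categories, Selecta Math. 17 (2011), 453--504.
\bibitem{gks} D. J. Gon\c{c}alves, A. Krasilnikov, I. Sviridova, Limit T-subspaces and the central polynomials in $n$ variables of the Grassmann algebra, J. Algebra 371 (2012), 156--174.
\bibitem{grishin} A. V. Grishin, Examples of T-spaces and T-ideals of characteristic 2 without the finite basis property, Fundam. Prikl. Mat. 5 (1999), 101--118.
\bibitem{higman} G. Higman, Ordering by divisibility in abstract algebras, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem{jantzen} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{kemer} A. R. Kemer, Ideals of Identities of Associative Algebras, Transl. Math. Monographs 87, Amer. Math. Soc., 1991.
\bibitem{kks} E. Kireeva, A. Krasilnikov, V. Shchigolev, The finite basis property of varieties of associative algebras modulo $x^3\equiv0$, arXiv:2611.03923.
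\bibitem{km2} P. Koshlukov, Basis of the identities of the matrix algebra of order two over a field of characteristic $p\ne2$, J. Algebra 241 (2001), 410--434.
\bibitem{kd} P. Koshlukov, D. Diniz P. S. Silva, 2-graded polynomial identities for the Jordan algebra of the symmetric matrices of order two, J. Algebra 327 (2011), 236--250.
\bibitem{kras} A. N. Krasilnikov, The identities of a group with nilpotent commutator subgroup are finitely based, Math. USSR-Izv. 37 (1991), 539--553.
\bibitem{maclagan} D. Maclagan, Antichains of monomial ideals are finite, Proc. Amer. Math. Soc. 129 (2001), 1609--1615.
\bibitem{razm} Yu. P. Razmyslov, Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero, Algebra and Logic 12 (1973), 47--63.
\bibitem{shch} V. V. Shchigolev, Examples of infinitely based T-ideals, Fundam. Prikl. Mat. 5 (1999), 307--312.
\bibitem{vl} M. R. Vaughan-Lee, Varieties of Lie algebras, Quart. J. Math. Oxford (2) 21 (1970), 297--308.
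\end{thebibliography}
\end{document}
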